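# A short proof of the Ginzburg–Landau energy asymptotics in a variable magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Attar's formula for the ground state energy of a planar superconductor in a variable applied field. The lower bound comes from averaging the inequality $d^2\ge |d|$ for winding numbers over circles of all centres and radii. It uses no vortex balls. The upper bound comes from one explicit trial state. The proof covers every bounded field profile and the whole range $\ln\kappa/\kappa\ll H\ll\kappa$.

## 1. The result

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected, smooth domain, and let $B_0:\Omega\to\mathbb R$. For $\kappa,H>0$ put
$$h=\kappa H,\qquad L=\ln\frac{\kappa}{H}=\ln\frac{\kappa^2}{h},\qquad e_\kappa(\psi,a)=|(\nabla-ia)\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2 .$$
The ground state energy $E_{\rm g}(\kappa,H)$ is the infimum of
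$$\mathcal E(\psi,A)=\int_\Omega e_\kappa(\psi,hA)+h^2\int_\Omega|\operatorname{curl}A-B_0|^2$$
over $\psi\in H^1(\Omega;\mathbb C)$ and divergence-free $A\in H^1(\Omega;\mathbb R^2)$ tangent to $\partial\Omega$.

Write $x^\perp=(-x_2,x_1)$, $A_0(x)=x^\perp/2$ and $Q_R=(-R/2,R/2)^2$. The bulk energy function is defined by
$$\hat f(b)=\lim_{R\to\infty}\frac{m(b,R)}{R^2},\qquad m(b,R)=\inf_{u\in H^1_0(Q_R)}\int_{Q_R}\Big(b|(\nabla-iA_0)u|^2+\tfrac12(1-|u|^2)^2\Big).$$

**Theorem 1.** *Let $B_0\in L^\infty(\Omega)$, and let $\kappa\to\infty$ with $\ln\kappa/\kappa\ll H\ll\kappa$. Then*
$$E_{\rm g}(\kappa,H)=\frac{hL}{2}\int_\Omega|B_0|+o(hL) \tag{1}$$
*and*
$$E_{\rm g}(\kappa,H)=\kappa^2\int_\Omega\hat f\Big(\frac H\kappa|B_0(x)|\Big)dx+o\Big(\kappa H\ln\frac\kappa H\Big). \tag{2}$$

We use the assumption on $H$ only through its consequence
$$1\ll L\ll h. \tag{3}$$

### Previous results

Formula (2) is the main theorem of Attar [1, Theorem 1.1]. He assumes that $C\kappa^{1/3}\le H\ll\kappa$ and that $B_0$ is smooth, with non-degeneracy conditions on its zero set. He remarks that the restriction on $H$ is probably technical. To my knowledge, his is the best result and the only proof for variable fields in this regime. The papers [2, 8] treat $H$ comparable to $\kappa$.

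For constant $B_0$, formula (1) is due to Sandier and Serfaty [11], [12, Chapter 8]. Their lower bound rests on the vortex ball construction of Jerrard [6] and Sandier [10]. Using that lower bound and estimates from [4], Kachmar [7] proved
$$\hat f(b)=\frac b2\ln\frac1b\,(1+o(1))\qquad(b\to0). \tag{4}$$

Attar takes (4) as an input. He compares the Dirichlet and Neumann cell problems quantitatively and proves elliptic estimates for minimizers. He then cuts $\Omega$ into small squares, removes those near $\{B_0=0\}$, and approximates the field and the gauge in each remaining square.

### What is new

The proof below needs none of those steps or results. It has two parts.

* **Lower bound.** We integrate a one-dimensional inequality over circles and apply Plancherel's theorem. This gives the sharp constant without locating any vortex. There is no ball construction, Jacobian estimate, decomposition into cells, or use of the Ginzburg–Landau equations.
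* **Upper bound.** We move along thin strips and place a vortex each time the flux has changed by $2\pi$. The zeros and sign changes of $B_0$ need no special treatment.

The same two bounds prove (4), so we use nothing about $\hat f$ beyond its definition. The argument also removes the restriction $H\ge C\kappa^{1/3}$ and all hypotheses on $B_0$ except boundedness.

Sections 2–4 are the whole proof. Section 5 is a supplement. It shows that the lower limit on $H$ is optimal and recovers the other theorems of [1].

**Credit for ideas.** Lemma 2 is a form of the Fefferman–de la Llave decomposition of the Coulomb energy into balls [3, 5]. Bounding a second moment by integrality is a classical device for particle systems [13]. The alternative in Lemma 3 is standard; compare [6]. Building a trial state from its current is also standard [12], and the rescaling in Section 4 is the one in [7].

**Notation.** $C$ denotes absolute constants, $D(x,r)$ is an open disc, and $\tau$ is the counterclockwise unit tangent to a circle. Line integrals are taken with respect to arc length. In Sections 2 and 3, $\Omega$ may also be a square.

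## 2. The lower bound

**Lemma 2.** *Let $j$ be a bounded, compactly supported Borel vector field on $\mathbb R^2$, and let $c_r(x)=\oint_{\partial D(x,r)}j\cdot\tau$. Then*
$$\int_0^\infty\|c_r\|_2^2\,\frac{dr}{r^3}\le2\pi^2\|j\|_2^2 .$$

*Proof.* We have $c_r(x)=r\int_{S^1}j(x+r\omega)\cdot\omega^\perp d\omega$. With $J_n$ denoting the Bessel functions,
$$\int_{S^1}e^{ir\xi\cdot\omega}\,\omega\,d\omega=2\pi iJ_1(r|\xi|)\frac{\xi}{|\xi|}.$$
Hence $|\hat c_r(\xi)|\le2\pi r|J_1(r|\xi|)|\,|\hat j(\xi)|$.

The recurrences $J_0'=-J_1$ and $J_1'=J_0-J_1/s$ give $(J_0^2+J_1^2)'=-2J_1^2/s$. Since $J_0^2+J_1^2=1$ at $s=0$, we get $\int_0^\infty J_1(s)^2\,ds/s\le\frac12$. Now apply Plancherel's theorem. ∎

For smooth $\psi$ and $a$, define the current
$$j=\frac{\operatorname{Im}\big(\bar\psi(\nabla-ia)\psi\big)}{\max(1,|\psi|^2)},\qquad\text{so that}\quad |j|^2\le e_\kappa(\psi,a).$$
To a circle $\gamma=\partial D(x,r)$ we attach the two numbers
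$$q(x,r)=\oint_\gamma(j+a)\cdot\tau,\qquad \eta(x,r)=\frac1\kappa\oint_\gamma e_\kappa(\psi,a).$$

**Lemma 3.** *Let $r\ge1/\kappa$. If $|\psi|\ge\frac12$ on $\gamma$ and $\psi$ has winding number $d$ there, then $|q-2\pi d|\le2\eta$. If $\min_\gamma|\psi|<\frac12$, then $\eta\ge1/C$. In both cases*
$$q^2\ge2\pi|q|-C\eta. \tag{5}$$

*Proof.* Put $\rho=|\psi|$, and note that $e_\kappa\ge\kappa|1-\rho^2|\,|(\nabla-ia)\psi|$.

In the first case write $\psi=\rho e^{i\theta}$ locally. Then $j=\min(1,\rho^2)(\nabla\theta-a)$, so on $\gamma$
$$|\nabla\theta-a-j|\le|1-\rho^2|\,|\nabla\theta-a|\le2|1-\rho^2|\,|(\nabla-ia)\psi|\le2e_\kappa/\kappa .$$
Integrating over $\gamma$ gives the claim.

In the second case there are two possibilities. If $\rho\le\frac34$ on all of $\gamma$, the potential term gives $\eta\ge\pi(7/16)^2$. If not, $\rho$ passes from $\frac12$ to $\frac34$ along $\gamma$. Then $|\nabla\rho|\le|(\nabla-ia)\psi|$ gives $\eta\ge\int_{1/2}^{3/4}(1-t^2)\,dt$.

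Thus $\operatorname{dist}(q,2\pi\mathbb Z)\le C\eta$ in both cases. Inequality (5) follows because $|q|(2\pi-|q|)\le2\pi\operatorname{dist}(q,2\pi\mathbb Z)$. ∎

**Proposition 4.** *Consider a sequence of parameters satisfying (3), and configurations $(\psi,A)\in H^1\times H^1$ with $\operatorname{curl}A\to B_0$ in $L^2(\Omega)$. For every open $U\subset\Omega$,*
$$E:=\int_Ue_\kappa(\psi,hA)\ge\frac{hL}2\int_U|B_0|-o(hL).$$

*Proof.* By density we may assume that $\psi$ and $A$ are smooth on $\overline\Omega$. By passing to a subsequence we may assume that $E=O(hL)$. Take $a=hA$, and set $j=0$ outside $U$, so that $\|j\|_2^2\le E$.

Fix $\zeta\in C_c^\infty(U)$ with $|\zeta|\le1$, and let $K$ be its support. Put
$$r_0=\frac L\kappa,\qquad r_1=\frac1{L^2\sqrt h},\qquad \langle w\rangle=\int_{r_0}^{r_1}\!\!\int_Kw(x,r)\,dx\,\frac{dr}{r^3}.$$
Then $\ln(r_1/r_0)=L/2-3\ln L\sim L/2$. Since $r_1\to0$, all the discs involved eventually lie in $U$. We estimate three averages.

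*The average of $q^2$.* By Stokes' theorem,
$$q(x,r)=c_r(x)+h\int_{D(x,r)}\operatorname{curl}A.$$
The last term has $L^2(K)$ norm at most $\pi r^2h\|\operatorname{curl}A\|_2$. Its square therefore has average $O(h^2r_1^2)=O(h)$. Lemma 2 and the triangle inequality give
$$\langle q^2\rangle\le\big(\sqrt{2\pi^2E}+O(\sqrt h)\big)^2=2\pi^2E+o(hL). \tag{6}$$

*The average of $\zeta q$.* Let $\zeta_r(y)$ be the mean of $\zeta$ over $D(y,r)$. By Fubini's theorem and integration by parts,
$$\frac1{\pi r^2}\int\zeta(x)q(x,r)\,dx=h\int\zeta_r\operatorname{curl}A-\int j\cdot(\nabla\zeta_r)^\perp .$$
The first term is $h\int\zeta B_0+o(h)$, uniformly for $r\le r_1$. The second is bounded in absolute value by $\|\nabla\zeta\|_2\sqrt E$, which is $o(h)$ by (3). Integrating in $r$, we get
$$\langle\zeta q\rangle=\frac\pi2\,hL\int\zeta B_0+o(hL). \tag{7}$$

*The average of $\eta$.* By Fubini's theorem, $\int_K\eta(x,r)\,dx\le2\pi rE/\kappa$. Hence
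$$\langle\eta\rangle\le\frac{2\pi E}{\kappa r_0}=\frac{2\pi E}{L}=o(hL). \tag{8}$$

By (5), $\langle q^2\rangle\ge2\pi\langle\zeta q\rangle-C\langle\eta\rangle$. Inserting (6)–(8) gives
$$E\ge\frac{hL}2\int\zeta B_0-o(hL).$$
The supremum of $\int\zeta B_0$ over the admissible $\zeta$ is $\int_U|B_0|$. ∎

## 3. The upper bound

**Proposition 5.** *Let $F\in H^1(\Omega;\mathbb R^2)$ and $B=\operatorname{curl}F$. Suppose that $|B|\le M$, where $M\ge1$ and $Mh\le\kappa^2$. Then there is $\psi\in H^1(\Omega)$ with $|\psi|\le1$ and $e_\kappa(\psi,hF)\le C\kappa^2$ almost everywhere, such that*
$$\int_\Omega e_\kappa(\psi,hF)\le\frac{hL}2\int_\Omega|B|+CM|\Omega|h .$$

*Proof.* Extend $B$ by zero and put $\ell=(Mh)^{-1/2}$. Then $|hB|\le\ell^{-2}$ and $\ell\ge1/\kappa$.

*The vortices.* Cut the plane into strips $\Sigma=\mathbb R\times(y-\ell,y+\ell)$ with $y\in2\ell\mathbb Z$. In each strip, follow the flux
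$$t\mapsto\int_{\Sigma\cap\{x_1<t\}}hB$$
from left to right. Each time it has changed by $\pm2\pi$ since the previous mark (or since the start), mark the point $(t,y)$ and give it that sign. This produces points $p_1,\dots,p_N\in\mathbb R^2$ with signs $d_k=\pm1$, and
$$2\pi N\le h\int_\Omega|B|. \tag{9}$$
The flux is $(2/\ell)$-Lipschitz, so marks in one strip are at least $\pi\ell$ apart. The discs $D_k=D(p_k,\ell)$ are therefore disjoint, and each lies in its own strip.

*The current.* Put
$$g=2\ell^{-2}\sum_kd_k\mathbf 1_{D_k}-hB,$$
so that $|g|\le3\ell^{-2}$. In a given strip let $G(t)=\int_{\Sigma\cap\{x_1<t\}}g$. Each whole disc contributes $2\pi d_k$, and a vertical line cuts at most one disc of the strip. So the marking rule gives $|G|\le4\pi$. In this strip define
$$W_1(x)=\int_{y-\ell}^{x_2}\Big(\frac{G'(x_1)}{2\ell}-g(x_1,s)\Big)ds,\qquad W_2(x)=\frac{G(x_1)}{2\ell}.$$
Then $|W|\le C/\ell$ and $\partial_1W_2-\partial_2W_1=g$. The tangential component $W_1$ vanishes on both edges of each strip. Hence $\operatorname{curl}W=g$ in the sense of distributions on all of $\mathbb R^2$.

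The field $V(x)=(|x|^{-2}-\ell^{-2})_+\,x^\perp$ has curl $2\pi\delta_0-2\ell^{-2}\mathbf 1_{D(0,\ell)}$. Therefore
$$v=W+\sum_kd_kV(\cdot-p_k)\qquad\text{satisfies}\qquad\operatorname{curl}v=2\pi\sum_kd_k\delta_{p_k}-hB .$$

*The order parameter.* The field
$$v+hF-\sum_kd_k\frac{(x-p_k)^\perp}{|x-p_k|^2}$$
is square integrable and curl-free in $\Omega$. Since $\Omega$ is simply connected, it equals $\nabla\varphi$ for some $\varphi\in H^1(\Omega)$. Identify $\mathbb R^2$ with $\mathbb C$ and set
$$\psi=\rho\,e^{i\varphi}\prod_k\Big(\frac{x-p_k}{|x-p_k|}\Big)^{d_k},\qquad\rho=\min\big(1,\ \kappa|x-p_1|,\dots,\kappa|x-p_N|\big).$$
Then $\psi\in H^1(\Omega)$ and
$$e_\kappa(\psi,hF)=|\nabla\rho|^2+\rho^2|v|^2+\frac{\kappa^2}2(1-\rho^2)^2.$$
This density is at most

* $C\kappa^2$ in each core $D(p_k,1/\kappa)$;
* $(|x-p_k|^{-1}+C/\ell)^2$ in the rest of $D_k$;
* $C/\ell^2$ outside the discs.

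In particular it is at most $C\kappa^2$ everywhere, and
$$\int_\Omega e_\kappa(\psi,hF)\le N\big(2\pi\ln(\kappa\ell)+C\big)+C|\Omega|\ell^{-2}.$$
Now use (9) and $0\le\ln(\kappa\ell)\le L/2$. ∎

## 4. Proof of Theorem 1

**Proof of (1).** Let $F=(\nabla w)^\perp$, where $w\in H^2\cap H^1_0(\Omega)$ solves $\Delta w=B_0$. This is an admissible potential with $\operatorname{curl}F=B_0$. Proposition 5 gives
$$E_{\rm g}\le\frac{hL}2\int_\Omega|B_0|+O(h).$$
Now take any configuration with $\mathcal E(\psi,A)\le E_{\rm g}+1$. Then $\|\operatorname{curl}A-B_0\|_2^2=O(L/h)\to0$. Proposition 4 with $U=\Omega$ gives the matching lower bound.

**Proof of (4).** For each small $b$, choose $R\ge1/b$ such that $|R^{-2}m(b,R)-\hat f(b)|\le b$. In this paragraph take
$$h=R^2,\qquad\kappa=R/\sqrt b.$$
Then $L=\ln(1/b)$ and $\kappa\le h$, and (3) holds as $b\to0$. The substitution $\psi(x)=u(Rx)$ gives
$$\frac{m(b,R)}{R^2}=\frac bh\,\inf_{\psi\in H^1_0(Q_1)}\int_{Q_1}e_\kappa(\psi,hA_0).$$
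By Proposition 4, the infimum is at least $hL/2-o(hL)$.

For the reverse bound, multiply the state from Proposition 5 by $\min(1,\kappa\operatorname{dist}(x,\partial Q_1))$. This changes it only on a set of area at most $4/\kappa$, where the new density is still at most $C\kappa^2$. So the infimum is at most $hL/2+Ch+C\kappa=hL/2+O(h)$. This proves (4).

**Proof of (2).** Return to the parameters of the theorem. We have $\hat f(0)=0$, because $H^1_0$ is dense in $L^4$. Also $(H/\kappa)|B_0|\to0$ uniformly, and $t\ln t$ is bounded on bounded subsets of $(0,\infty)$. So (4) gives, uniformly for almost every $x$,
$$\kappa^2\hat f\Big(\frac H\kappa|B_0|\Big)=\frac h2|B_0|\big(L-\ln|B_0|\big)(1+o(1))=\frac{hL}2|B_0|+o(hL). \tag{10}$$
Integrate over $\Omega$ and compare with (1). ∎

## 5. Supplement

Nothing in this section is needed for Theorem 1.

**The lower limit on $H$ is optimal.** Suppose that $\int_\Omega|B_0|>0$ and $H=O(\ln\kappa/\kappa)$, so that $h=O(L)$. Proposition 5 with the potential $(1-t)F$ gives
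$$E_{\rm g}\le(1-t)\frac{hL}2\int_\Omega|B_0|+t^2h^2\int_\Omega B_0^2+O(h).$$
For a small fixed $t>0$, this is incompatible with (1), and hence with (2).

The next statement, together with (10), contains Corollary 1.4 and Theorem 1.5 of [1]. The local upper bound there required $H\ge C\kappa^{3/5}$.

**Corollary 6.** *Under the hypotheses of Theorem 1, let $(\psi,A)$ be a minimizer, and let $U\subset\Omega$ be open with $|\partial U|=0$. Then*
$$\int_Ue_\kappa(\psi,hA)=\frac{hL}2\int_U|B_0|+o(hL),\qquad h^2\int_\Omega|\operatorname{curl}A-B_0|^2=o(hL).$$

*Proof.* Apply Proposition 4 to $U$ and to $\Omega\setminus\overline U$. The two lower bounds already add up to the total energy (1). ∎

Finally we recover [1, Theorem 1.6], where the sum of the radii is bounded by a constant times $h^{1/2}L^{-7/4}$. As in [1], the discs are not claimed to contain all the zeros of $\psi$.

**Corollary 7.** *Assume in addition that $B_0\in C^\infty(\overline\Omega)$. There are disjoint discs $D(x_i,s_i)\subset\Omega$ with $\sum s_i=O(h^{1/2}L^{-2})$, on whose boundaries $|\psi|\ge\frac12$ and $\psi$ has winding numbers $d_i=\pm1$, such that*
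$$\frac{2\pi}h\sum_id_i\delta_{x_i}\rightharpoonup B_0\,dx,\qquad\frac{2\pi}h\sum_i|d_i|\delta_{x_i}\rightharpoonup|B_0|\,dx .$$

*Proof.* Minimizers are smooth in $\Omega$ by standard elliptic regularity. Let $U$ be an open square with $\overline U\subset\Omega\cap\{B_0>0\}$. Use the notation of Proposition 4, with $0\le\zeta\le1$.

Call a disc in $U$ *good* if its radius lies in $[r_0,r_1]$ and, on its boundary, $|\psi|\ge\frac12$ and the winding number is $1$. Let $\chi(x,r)=1$ if $D(x,r)$ is good, and $\chi(x,r)=0$ otherwise. Let $\mathcal N$ be the largest number of disjoint good discs.

Put $t=q/2\pi$. On $K\times[r_0,r_1]$, Lemma 3 gives $\chi\ge1-(t-1)^2-C\eta$. Therefore $\chi\ge\zeta\chi\ge2\zeta t-t^2-C\eta$. By (6)–(8) and Corollary 6,
$$\langle\chi\rangle\ge\frac{hL}4\int_U(2\zeta-1)B_0-o(hL). \tag{11}$$

We now use a packing by discs of several sizes, as in [9]. By Vitali's covering theorem, there are finitely many disjoint discs $D(z_k,\lambda_k)\subset(0,1)^2$ whose total area $\alpha$ is as close to $1$ as we like. For $s>0$ and $y\in[0,1)^2$, the discs $D(s(n+y+z_k),s\lambda_k)$, over all $k$ and $n\in\mathbb Z^2$, are disjoint. Counting the good ones and averaging over $y$ gives
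$$\mathcal N\ge s^{-2}\sum_k\int\chi(x,s\lambda_k)\,dx .$$
Integrating against $ds/s$ over $[r_0,\,r_1/\min_k\lambda_k]$, we obtain
$$(1+o(1))\frac L2\,\mathcal N\ge\frac\alpha\pi\langle\chi\rangle .$$
Insert (11), and then let $\alpha\to1$ and $\zeta\uparrow\mathbf 1_U$. This gives
$$\mathcal N\ge\frac h{2\pi}\int_UB_0-o(h).$$
Discarding any surplus, we keep $\frac h{2\pi}\int_UB_0+o(h)$ disjoint good discs. Where $B_0<0$, the same argument applied to $(\bar\psi,-A)$ gives discs on which $\psi$ has winding number $-1$.

Do this in every square of a grid whose closure lies in $\Omega\cap\{B_0\neq0\}$, and let the mesh tend to zero sufficiently slowly as $\kappa\to\infty$. Both convergences follow. There are $O(h)$ discs, each of radius at most $r_1$, which gives the bound on $\sum s_i$. ∎
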